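\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The $L_{-n}$ Minkowski problem]{The sharp density theorem for the $L_{-n}$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all norms $C^{1,\omega}$ in which the solvable data of the $L_{-n}$ Minkowski problem are dense, in every dimension and under every group of orthogonal symmetries. For even data, and for data without symmetry, density holds if and only if $\omega$ fails the Dini condition. In particular, it holds in $C^1$ and in no $C^{1,\alpha}$. For a reducible group that is not diagonalizable, density holds exactly when the norm is strictly weaker than the $C^2$ norm. Whenever density holds for a reducible group, an open and dense set of data has at least any given number of solutions.
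\end{abstract}

\maketitle

\section{Introduction}
The Minkowski problem asks for a convex body in $\R^n$, $n\ge2$, with a given surface area measure. For smooth positive data $f$, its $L_p$ version, posed by Lutwak \cite{Lut}, is the equation $h^{1-p}\det(\bar\nabla^2h+h\,\Id)=f$ for the support function $h$, where $\bar\nabla$ is the covariant derivative of $\Sn$. We are concerned with the centro-affine case $p=-n$:
\begin{equation}\label{e:main}
\mathcal M(h):=h^{n+1}\det(\bar\nabla^2h+h\,\Id)=f.
\end{equation}
A \emph{solution} is a smooth $h>0$ that satisfies \eqref{e:main} and $\bar\nabla^2h+h\,\Id>0$.

The equation is $\mathbf{SL}(n)$-covariant, and an obstruction of Kazdan--Warner type shows that it is not always solvable; see Ai, Chou and Wei \cite{ACW} and Chou and Wang \cite{CW}. Sufficient conditions in the plane were found in \cite{ACW,Chen,JWW}. In higher dimensions there are existence theorems under additional hypotheses on $f$ by Lu and Wang \cite{LW}, Jian, Lu and Zhu \cite{JLZ}, and Jian, Lu and Wang \cite{JLW}. Shan \cite{Sh1} solved the problem for data invariant under an irreducible group, and discrete data are treated in \cite{Zhu,Sh2}. Li \cite{Li} constructed a H\"older continuous datum with infinitely many inequivalent solutions. Feng, Hu and Shan \cite{FHS} showed that smooth even data with many solutions are dense in the weak topology of measures.

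Our starting point is a theorem of Ivaki \cite{Iv}: for $n=2$, the solvable data are dense among smooth, positive, even functions in the $L^\infty$ norm, and data of period $\pi/m$, $m\geq2$, are always solvable. (His datum is $\Phi=f^{1/3}$.) We remove the restrictions on dimension and symmetry, and we find the exact regularity at which density stops.

Data are extended to $\R^n\setminus\{0\}$ as $0$-homogeneous functions, and $D$ is the Euclidean derivative. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. Put
$$\|f\|_{1,\omega}:=\|f\|_{C^1(\Sn)}+\sup_{x\ne y\in\Sn}\frac{|Df(x)-Df(y)|}{\omega(|x-y|)}.$$
On smooth functions this norm is dominated by the $C^2$ norm, and the two are equivalent when $\omega(t)/t$ is bounded. For a closed subgroup $G\subset\mathbf O(n)$, let $\mathcal D_G$ be the set of smooth, positive, $G$-invariant functions on $\Sn$, and let $\mathcal S_G$ consist of those for which \eqref{e:main} has a $G$-invariant solution. We prove:

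\begin{theorem}[Main theorem]\label{thm:main}
Let $k$ be the largest dimension of an irreducible $G$-invariant subspace of $\R^n$, and give $\mathcal D_G$ the topology of $\|\cdot\|_{1,\omega}$. Then $\mathcal S_G$ is dense in $\mathcal D_G$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $k=1$ and $\int_0^1\omega(t)\,dt/t=\infty$;
\item[(b)] $1<k<n$ and $\lim_{t\to0}\omega(t)/t=\infty$;
\item[(c)] $k=n$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, for every $\ell$, the data with at least $\ell$ invariant solutions contain an open and dense subset of $\mathcal D_G$. In case \textup{(c)}, $\mathcal S_G=\mathcal D_G$. In all other cases there is a nonempty open subset of $\mathcal D_G$ on which \eqref{e:main} has no solution, invariant or not.
\end{theorem}

Case (c) is known \cite{Sh1} and is included for completeness. The groups $\{\Id\}$ and $\{\pm\Id\}$ give the following.

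\begin{corollary}
For every $n\ge2$, the solvable data are dense among smooth positive functions in the $C^1$ norm, and are not dense in the $C^{1,\alpha}$ norm for any $\alpha\in(0,1]$. The same is true for even data and origin-symmetric solutions.
\end{corollary}

To prove density, we consider a weighted volume product on bodies of large eccentricity $1/\lambda$. We show that its maximum over the bodies in a given linear position is almost independent of the position. A small perturbation of $f$ then creates a critical point, in the spirit of Ekeland's principle \cite{Ek}. Both this estimate and the nonexistence theorem rest on Proposition \ref{prop:stab}, which says that a directional derivative of $h^2$ is almost linear if that of $f$ is small. Its proof combines the test functions of Ivaki and Milman \cite{IM} with the use of Reilly's formula by Kolesnikov and Milman \cite{KM}.

\section{Centro-affine setting}
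Unless indicated otherwise, integrals and $L^p$ norms are taken over $\Sn$ with Lebesgue measure. We write $a\approx b$ if $C^{-1}b\le a\le Cb$. The unit ball is $\mathbb B$, the volume of $K$ is $|K|$, and $x_E=P_Ex$ is the orthogonal projection onto a subspace $E$. Positive definite matrices are symmetric, and $\|A\|$ and $|A|$ are the operator and Hilbert--Schmidt norms.

Support functions are $1$-homogeneous, and $\mathcal M(h)=\det D^2(h^2/2)$. Hence $\mathcal M(c\,h\circ T)=c^{2n}(\det T)^2\mathcal M(h)\circ T$ for $T\in\mathbf{GL}(n)$ and $c>0$. If $\psi$ is homogeneous of degree $-n$, and $\Psi$ is locally Lipschitz and homogeneous of degree $1-n$, then
\begin{equation}\label{e:hom}
\int\psi\circ T=|\det T|^{-1}\int\psi,\qquad \int\partial_v\Psi=0\quad(v\in\R^n),
\end{equation}
by polar coordinates and by the divergence theorem on an annulus. Let $\mu_T$ be the image of the uniform probability measure under $x\mapsto Tx/|Tx|$. Its density is proportional to $|T^{-1}x|^{-n}$.

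We write the John ellipsoid of a convex body $K$ as $b_K+L_K\mathbb B$ with $L_K$ positive definite, so that $L_K\mathbb B\subset K-b_K\subset nL_K\mathbb B$. If $0\in\operatorname{int}K$ and $K\subset C_0\mathbb B$, then $h_K$ is $C_0$-Lipschitz. Integrating over a cap of radius $\min h_K/C_0$ about a minimum point, we get
\begin{equation}\label{e:min}
\int h_K^{-n}\ge \frac{c(n,C_0)}{\min_{\Sn}h_K}.
\end{equation}

In the rest of this section $h=h_K$ solves \eqref{e:main}, $\Lambda^{-1}\le f\le\Lambda$, and constants depend only on $n$ and $\Lambda$. We begin with an estimate of a familiar type; cf.\ \cite{CW,JLW}.

\begin{lemma}\label{lem:C0}
We have $\det L_K\approx1$ and $h(x)\approx|L_Kx|$.
\end{lemma}
\begin{proof}
By covariance we may assume that $L_K=r\,\Id$. The formulas for volume and surface area give $\int h^{-n}\approx r^n$ and $\int h^{-n-1}\approx r^{n-1}$. H\"older's inequality yields $r\le Cr^{(n-1)/(n+1)}$, and $h\le2nr$ yields $r^{-n}\le Cr^n$. Thus $r\approx1$, and \eqref{e:min} bounds $h$ from below.
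\end{proof}

For a function $\psi$ on $\Sn$ put $W_\psi:=\bar\nabla^2\psi+\psi\,\Id$ and $\mathcal L\psi:=\det W_h\,\tr(W_h^{-1}W_\psi)$. The cofactor matrix of $W_h$ is divergence free, so $\mathcal L$ is symmetric in $L^2$. It annihilates linear functions. The second identity below is the obstruction of \cite{CW}.

\begin{lemma}\label{lem:KW}
For every vector $v$ and every matrix $B$,
\begin{equation}\label{e:KW}
\mathcal L(h\,\partial_vh)=h^{-n}\partial_vf,\qquad \int\la Df,Bx\ra h^{-n}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $u=h^2/2$ and $\psi=\partial_vu$. The Hessians of the $1$-homogeneous functions $h$ and $\psi$ annihilate $x$, and $D^2u=hD^2h+Dh\otimes Dh$. Differentiating $\det D^2u=f$ and computing the trace in the splitting $\R x\oplus (Dh)^\perp$, we find
$$\partial_v\log f=\tr\big((D^2u)^{-1}D^2\psi\big)=h^{-1}\tr(W_h^{-1}W_\psi).$$
This is the first identity. Integrating it against linear functions gives the second.
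\end{proof}

From now on $p:=2n/(n+1)\in(1,2)$, and $p':=2n/(n-1)$ is the conjugate exponent.

\begin{proposition}\label{prop:stab}
Assume also that $\Lambda^{-1}\le h\le\Lambda$ on $\Sn$. There is a positive definite matrix $Q$, with eigenvalues $\approx1$, such that
$$\|h\,\partial_vh-\la Qv,x\ra\|_{p'}\le C\|\partial_vf\|_p\qquad\text{for all }v\in\R^n.$$
\end{proposition}
\begin{proof}
Put $\eta=\|\partial_vf\|_p$, and note that $\det W_h\approx1$. Choose $\alpha$ so that $\varphi=h\,\partial_vh-\alpha h$ satisfies $\int\varphi\det W_h=0$. Since $\mathcal Lh=(n-1)\det W_h$, Lemma \ref{lem:KW} gives $(n-1)\alpha\int h\det W_h=\int h^{1-n}\partial_vf$. Hence $|\alpha|+\|\mathcal L\varphi\|_p\le C\eta$.

Transfer $\varphi$ to $\partial K$ by the Gauss map. It has mean zero there, so it is the normal derivative of a harmonic function $u$ on $K$. Let $\nabla$ and $\mathrm{II}$ be the gradient and the second fundamental form of $\partial K$. Reilly's formula \cite{Re} and the Cauchy--Schwarz inequality give
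\begin{align*}
\int_K|D^2u|^2&=\int_{\partial K}\Big(2\la\nabla u,\nabla\varphi\ra-\mathrm{II}(\nabla u,\nabla u)-\varphi^2\tr\mathrm{II}\Big)\\
&\le\int_{\partial K}\Big(\mathrm{II}^{-1}(\nabla\varphi,\nabla\varphi)-\varphi^2\tr\mathrm{II}\Big)=-\int\varphi\,\mathcal L\varphi.
\end{align*}
The radial map from $\mathbb B$ to $K$ is bi-Lipschitz, with constants controlled by $\Lambda$. By the Poincar\'e inequality and the trace embedding $H^1(\mathbb B)\to L^{p'}(\Sn)$, there is $\xi\in\R^n$ with $\|Du-\xi\|_{L^{p'}(\partial K)}\le C\|D^2u\|_{L^2(K)}$. Taking normal components,
$$\|\varphi-\la\xi,x\ra\|_{p'}^2\le-C\int\big(\varphi-\la\xi,x\ra\big)\mathcal L\varphi\le C\eta\,\|\varphi-\la\xi,x\ra\|_{p'}.$$
Therefore $\|h\,\partial_vh-\la\xi,x\ra\|_{p'}\le C\eta$.

Finally, \eqref{e:hom} applied to $xh^{-n}$ gives $\int x\,h^{-n-1}\partial_vh=\frac1n(\int h^{-n})v$. With $\Sigma=\int x\otimes x\,h^{-n-2}$ it follows that $|\Sigma\xi-\frac1n(\int h^{-n})v|\le C\eta$. So $Q=\frac1n(\int h^{-n})\Sigma^{-1}$ has the required properties.
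\end{proof}

\begin{corollary}\label{cor:cancel}
In the situation of Proposition \ref{prop:stab}, let $E$ be a subspace, let $a$ be smooth and $(-1)$-homogeneous on $E\setminus\{0\}$, and let $\lambda>0$. Put $\psi(x)=a(x_E)$ if $|x_E|>\lambda h(x)$, and $\psi(x)=0$ otherwise. Then
$$\Big|\int\psi\,\la Qv,x\ra h^{-n}\Big|\le C\|\psi\|_p\|\partial_vf\|_p\qquad\text{for all }v\in E^\perp.$$
\end{corollary}
\begin{proof}
The function $\Psi(x)=-\psi(x)\int_{h(x)}^{|x_E|/\lambda}s^{1-n}ds$, taken to be zero where $|x_E|\le\lambda h$, is locally Lipschitz and $(1-n)$-homogeneous. Since $v\perp E$, we have $\partial_v\Psi=\psi\,h^{1-n}\partial_vh$ almost everywhere. By \eqref{e:hom} this has integral zero. Now use Proposition \ref{prop:stab} and H\"older's inequality.
\end{proof}

\section{The variational problem}
Let $\mathcal K_G$ be the space of $G$-invariant convex bodies with the Hausdorff metric. Let $\mathcal Z$ be the algebra of matrices commuting with $G$, which is closed under transposition, and put $\mathcal O=\mathcal Z\cap\mathbf O(n)$. For $K\in\mathcal K_G$, uniqueness of the John ellipsoid shows that $L_K\in\mathcal Z$ and that $G$ fixes $b_K$.

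Let $f\in\mathcal D_G$, and let $\mathcal B$ be a nonempty convex set of smooth invariant functions that is compact in $C^0(\Sn)$. Define
$$J(K;f,\mathcal B):=\min_{g\in\mathcal B,\ z\in\operatorname{int}K}|K|\int fe^g\,h_{K-z}^{-n},\qquad J(K;f):=J(K;f,\{0\}).$$
The case $\mathcal B=\{0\}$ goes back to \cite{CW}. The minimum exists by \eqref{e:min}. The integrand is $f\exp\big(g-n\log(h_K-\la z,x\ra)\big)$, so the integral is strictly convex in $(g,z)$. Hence the minimizer is unique, it depends continuously on $(K,f)$, and $G$ fixes $z$. For a smooth family $f_s$, comparing the minimizers at nearby values of $s$ gives
\begin{equation}\label{e:env}
\frac d{ds}J(K;f_s,\mathcal B)=|K|\int(\partial_sf_s)\,e^g\,h_{K-z}^{-n}.
\end{equation}
The functional is invariant under dilations and translations of $K$. Moreover, $J(T^tK;f\circ T)=J(K;f)$ for invertible $T\in\mathcal Z$, by \eqref{e:hom}.

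\begin{lemma}\label{lem:EL}
Let $K$ be a local maximizer of $J(\cdot\,;f,\mathcal B)$ in $\mathcal K_G$, with minimizer $(g,z)$. Then a multiple $h$ of $h_{K-z}$ is a solution of $\mathcal M(h)=fe^g$.
\end{lemma}
\begin{proof}
We may assume that $z=0$. For a continuous invariant $\varphi$, let $K_t\in\mathcal K_G$ be the largest convex body with $h_{K_t}\le h_K+t\varphi$ on $\Sn$. Alexandrov's lemma \cite[Section 7.5]{Sch} states that $K_t\to K$ and $|K_t|=|K|+t\int\varphi\,dS_K+o(t)$, where $S_K$ is the surface area measure. The minimizers $(g_t,z_t)$ for $K_t$ tend to $(g,0)$, so
\begin{align*}
J(K_t;f,\mathcal B)&\ge|K_t|\int fe^{g_t}(h_{K-z_t}+t\varphi)^{-n}\\
&\ge|K_t|\Big(\frac{J(K;f,\mathcal B)}{|K|}-nt\int\varphi fe^gh_K^{-n-1}+o(t)\Big).
\end{align*}
Using both signs of $t$, we see that the invariant measures $S_K$ and $fe^gh_K^{-n-1}dx$ are proportional. By Caffarelli's theorems \cite{Ca1,Ca2}, a body whose surface area measure has a positive $C^\alpha$ density has a $C^{2,\alpha}$ support function. Schauder theory then gives smoothness.
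\end{proof}

Let $z_K$ be the minimizer for $J(K;f)$, and let $\nu_K$ be the probability measure proportional to $fh_{K-z_K}^{-n}dx$. We record the position of $K$ by Tyler's matrix \cite{Ty} of $\nu_K$.

\begin{lemma}\label{lem:pos}
For $K\in\mathcal K_G$ there is a positive definite $T_K\in\mathcal Z$ of norm one such that the image $\tilde\nu$ of $\nu_K$ under $x\mapsto T_K^{-1}x/|T_K^{-1}x|$ satisfies $\int x\otimes x\,d\tilde\nu=\Id/n$. It depends only on $\nu_K$ and is continuous in $K$. Moreover, for some $c_K>0$,
$$h_{K-z_K}(x)\approx|L_Kx|\approx c_K|T_K^{-1}x|,\qquad\nu_K\approx\mu_{T_K},$$
with constants depending only on $n$ and $\max f/\min f$.
\end{lemma}
\begin{proof}
Dilate $K$ so that $L=L_K$ has determinant one. Then $\int h_{K-z_K}^{-n}\le C\int h_{K-b_K}^{-n}\le C$. Applying \eqref{e:hom} and \eqref{e:min} to $L^{-1}(K-z_K)\subset2n\mathbb B$, we get $h_{K-z_K}\approx|Lx|$ and $\nu_K\approx\mu_{L^{-1}}$.

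For $|\det S|=1$ let $I(S)=\int\log(|Sx|/|Lx|)\,d\nu_K$. There is a unit vector $u$ with $|Sx|\ge\|SL^{-1}\|\,|\la Lx,u\ra|$, so $I(S)\ge\log\|SL^{-1}\|-C$. As $I(L)=0$, minimizers exist and satisfy $|Sx|\approx|Lx|$. For symmetric traceless $A\ne0$, the function $t\mapsto I(e^{tA}S)$ is strictly convex. By polar decomposition there is therefore exactly one positive definite minimizer $S$. By uniqueness it lies in $\mathcal Z$ and is continuous in $K$. Put $T_K=S^{-1}/\|S^{-1}\|$. The identity for $\tilde\nu$ is the Euler--Lagrange equation of $I$.
\end{proof}

\section{The normalized problem}
Fix $f\in\mathcal D_G$; constants may now depend on $f$. For a symmetric matrix $A$ put $q_A(x)=\la Ax,x\ra/|x|^2$. On $\Sn$,
\begin{equation}\label{e:Theta}
\Theta_A:=\la Dq_A,Ax\ra=2\big(|Ax|^2-q_A^2\big)=\tfrac12|\bar\nabla q_A|^2,
\end{equation}
and $\Theta_A$ vanishes exactly at the eigenvectors of $A$. Let
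$$\mathcal B_R=\{q_A:\ A=A^t\in\mathcal Z,\ \tr A=0,\ |A|\le R\},$$
where $R$ is fixed so that $n^ne^{-R/n}\max f\le\frac12\min f$. For invertible $T\in\mathcal Z$ define
$$\Gamma(T):=\sup\{J(K;f\circ(UT),\mathcal B_R):\ K\in\mathcal K_G,\ U\in\mathcal O\}.$$
A rotation of the variables shows that $\Gamma(UTU^{-1})=\Gamma(T)$ for $U\in\mathcal O$. For the body $T_KK$ and the datum $f\circ T_K$, Lemma \ref{lem:pos} says that $(0,T_Kz_K)$ is a critical point of the convex function being minimized. Hence
\begin{equation}\label{e:JGamma}
J(K;f)=J(T_KK;f\circ T_K,\mathcal B_R)\le\Gamma(T_K).
\end{equation}

\begin{lemma}\label{lem:max}
The supremum $\Gamma(T)$ is attained. If $(K,U)$ attains it, then after a translation and a dilation of $K$ the minimizer is $(q_A,0)$, and $h=h_K$ satisfies
\begin{equation}\label{e:norm}
\mathcal M(h)=\tilde fe^{q_A},\qquad h\approx1\text{ on }\Sn,\qquad\text{where }\tilde f=f\circ(UT).
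\end{equation}
The constants do not depend on $T$.
\end{lemma}
\begin{proof}
Jensen's inequality for $K=\mathbb B$ gives $\Gamma(T)\ge n|\mathbb B|^2\min f$. Consider bodies $K_j\in\mathcal K_G$ for which the condition number of $L_j=L_{K_j}$ tends to infinity. Along a subsequence, $L_j^{-1}/\|L_j^{-1}\|$ converges to a matrix whose range $F$ is invariant and has dimension $m\in[1,n-1]$. Let $A$ be the negative multiple of $P_F-\frac mn\Id$ with $|A|=R$. On $F$ we have $q_A=-R\sqrt{(n-m)/(mn)}\le-R/n$. Testing with $(q_A,b_{K_j})$, we get for any invertible $T_j\in\mathcal Z$
$$J(K_j;f\circ T_j,\mathcal B_R)\le n^n|\mathbb B|\max f\int e^{q_A(L_j^{-1}x)}\le\tfrac12n|\mathbb B|^2\min f+o(1).$$
Thus the condition number of $L_K$ is bounded, uniformly in $T$ and $U$, wherever $J(K;f\circ(UT),\mathcal B_R)\ge\frac34n|\mathbb B|^2\min f$. Blaschke's selection theorem gives a maximizer, and \eqref{e:norm} follows from Lemmas \ref{lem:EL} and \ref{lem:C0}.
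\end{proof}

Now assume that $k<n$, and fix an irreducible invariant subspace $E$ of dimension $k$. Put $\mathcal E=\{UE:U\in\mathcal O\}$. We need two facts. First, a symmetric element of $\mathcal Z$ that preserves $E'\in\mathcal E$ is scalar on $E'$, since its eigenspaces are invariant. Second, an invariant subspace close to a member of $\mathcal E$ belongs to $\mathcal E$. Indeed, if $P,P'\in\mathcal Z$ are orthogonal projections with $\|P-P'\|<1$, then $P'P+(\Id-P')(\Id-P)$ is invertible, and its orthogonal polar factor lies in $\mathcal O$ and conjugates $P$ to $P'$.

For $M\ge1$ and $0<\lambda<1/(64M)$, let $\mathcal T(\lambda,M)$ be the compact set of positive definite $T\in\mathcal Z$ that are the identity on some $E'\in\mathcal E$ and whose other $n-k$ eigenvalues lie in $[\lambda/M,M\lambda]$. Put $T_\lambda=P_E+\lambda P_{E^\perp}$ and
$$\varepsilon=\varepsilon(\lambda):=\begin{cases}\lambda,&k=1,\\ \lambda^2\log(1/\lambda),&k=2,\\ \lambda^2,&k\ge3.\end{cases}$$
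Constants are independent of $\lambda$, and depend on $M$ only if so marked.

\begin{proposition}\label{prop:flat}
Let $\lambda$ be small, depending on $M$, and let $T\in\mathcal T(\lambda,M)$. Then the matrix $A$ in \eqref{e:norm} satisfies $|A|\le C_M\varepsilon$, and
$$|\log\Gamma(T)-\log\Gamma(T_\lambda)|\le C_M\varepsilon.$$
\end{proposition}
\begin{proof}
After a conjugation, $T$ is the identity on $E$. With the notation of Lemma \ref{lem:max}, define $N\in\mathcal Z$ by
$$Nv=\int\la v,x\ra\,D\tilde f\,e^{q_A}h^{-n}.$$
Euler's identity gives $\tr N=0$. By \eqref{e:KW}, for every matrix $B$,
\begin{equation}\label{e:N}
\tr(N^tB)=\int\la D\tilde f,Bx\ra e^{q_A}h^{-n}=-\int\la Dq_A,Bx\ra\tilde fe^{q_A}h^{-n}.
\end{equation}
Hence $|N|\le C|A|$. Since $\tr A=0$, \eqref{e:Theta} gives $\int\Theta_A\ge c|A|^2$, so the choice $B=A$ yields $|A|\le C|N|$.

\textbf{Step 1: $N$ is block diagonal.} Let $X\in\mathcal Z$ be antisymmetric. Since $q_A\circ e^{sX}\in\mathcal B_R$ and $(q_A,0)$ is the minimizer, the right-hand side of \eqref{e:N} vanishes for $B=X$. Thus $N$ is symmetric. Next, $f(Ue^{sX}Tx)=\tilde f(T^{-1}e^{sX}Tx)$, so maximality in $U$ and \eqref{e:env} give $\tr(NT^{-1}XT)=0$. Therefore $TNT^{-1}$ is symmetric, that is, $N$ commutes with $T^2$. So $N$ preserves $E$ and $E^\perp$. It is scalar on $E$ and has trace zero, whence $|N|\le C|NP_{E^\perp}|$. Let $Q$ be the matrix of Proposition \ref{prop:stab} for $h$. The eigenvalues of $P_{E^\perp}Q|_{E^\perp}$ are bounded below, and so
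\begin{equation}\label{e:block}
|N|\le C\max\{|\la NQv,w\ra|:\ v,w\in E^\perp\cap\Sn\}.
\end{equation}

\textbf{Step 2: the size of $N$.} Let $\beta(x)=\lambda/(|x_E|+\lambda)$ on $\Sn$. Then
$$\int\beta^2\le C\int_0^1\frac{\lambda^2t^{k-1}}{(t+\lambda)^2}\,dt\le C\varepsilon.$$
Take unit vectors $v,w\in E^\perp$. From $\partial_w\tilde f(x)=\la D(f\circ U)(Tx),Tw\ra$ we get $|\partial_w\tilde f|\le C_M\beta$. The same holds for $v$, so $\|\partial_v(\tilde fe^{q_A})\|_p\le C_M(\sqrt\varepsilon+|A|)$.

Let $\psi$ be the function of Corollary \ref{cor:cancel} for $a(y)=\la D(f\circ U)(y),Tw\ra$. Then
$$|\psi|\le C_M\beta,\qquad|\partial_w\tilde f-\psi|\le C_M\beta^2.$$
Indeed, where $|x_E|\le\lambda h$ we have $\beta\ge c$. Elsewhere $\beta\approx\lambda/|x_E|$, and $|D^2(f\circ U)|\le C|x_E|^{-2}$ on the segment from $x_E$ to $Tx$, which has length at most $M\lambda$. Now
$$\la NQv,w\ra=\int\Big[(e^{q_A}-1)\partial_w\tilde f+(\partial_w\tilde f-\psi)+\psi\Big]\la Qv,x\ra h^{-n}.$$
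The three terms contribute at most $C_M|A|\sqrt\varepsilon$, $C_M\varepsilon$ and, by Corollary \ref{cor:cancel}, $C_M\sqrt\varepsilon(\sqrt\varepsilon+|A|)$. By \eqref{e:block}, $|N|\le C_M(\varepsilon+\sqrt\varepsilon\,|N|)$. For small $\lambda$ we conclude that $|N|+|A|\le C_M\varepsilon$.

\textbf{Step 3: the variation of $\Gamma$.} Write $T=T_\lambda e^B$, where $B\in\mathcal Z$ is symmetric, vanishes on $E$, and has $\|B\|\le\log M$. For $t\in[0,1]$ the matrix $T_\lambda e^{tB}$ lies in $\mathcal T(\lambda,M)$, and $\gamma(t)=\log\Gamma(T_\lambda e^{tB})$ is Lipschitz. Let $\gamma$ be differentiable at $t\in(0,1)$, and let $(K,U)$ be a maximizer there. Then $\gamma(s)\ge\log J(K;\tilde f\circ e^{(s-t)B},\mathcal B_R)$, with equality at $s=t$. By \eqref{e:env} and Step 2,
$$|\gamma'(t)|=\frac{|\tr(N^tB)|}{\int\tilde fe^{q_A}h^{-n}}\le C_M\varepsilon.$$
Integration finishes the proof.
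\end{proof}

\begin{corollary}\label{cor:K0}
There is $M_0$ such that, for all small $\lambda$, there are $K_0\in\mathcal K_G$ and $T_0\in\mathcal T(\lambda,1)$ with $\nu_{K_0}\approx\mu_{T_0}$ and $T_{K_0}\in\mathcal T(\lambda,M_0)$. For any $M$, if $\lambda$ is small enough, then
$$J(K;f)\le e^{C_M\varepsilon}J(K_0;f)\qquad\text{whenever }T_K\in\mathcal T(\lambda,M).$$
\end{corollary}
\begin{proof}
Let $(\tilde K,U)$ attain $\Gamma(T_\lambda)$. Define $K_0$ by $(UT_\lambda)^tK_0=\tilde K$, and put $T_0=UT_\lambda U^{-1}$. Then $J(K_0;f)=J(\tilde K;\tilde f)\ge e^{-|A|}\Gamma(T_\lambda)$, so the inequality follows from \eqref{e:JGamma} and Proposition \ref{prop:flat}.

By \eqref{e:norm} and Lemma \ref{lem:pos}, the measure associated with $\tilde K$ and $\tilde f$ is $\approx\mu_{\Id}$. Its image under $UT_\lambda$ is $\nu_{K_0}$, so $\mu_{T_{K_0}}\approx\nu_{K_0}\approx\mu_{T_0}$. Both matrices have norm one, and comparison of the densities gives $|T_{K_0}^{-1}x|\approx|T_0^{-1}x|$. Hence $T_{K_0}$ has $k$ eigenvalues $\approx1$ and $n-k$ eigenvalues $\approx\lambda$. The eigenvectors of the first group span an invariant subspace whose unit vectors lie within $C\lambda$ of $UE$. By the two facts above, this subspace belongs to $\mathcal E$, and $T_{K_0}$ is the identity on it.
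\end{proof}

\section{Proof of the main theorem: existence}
We first estimate the mass of $\mu_T$ away from a hyperplane.

\begin{lemma}\label{lem:tail}
Let $T$ be positive definite and equal to the identity on $E'\in\mathcal E$. Let $\sigma\le1/16$ be its largest eigenvalue on $E'^\perp$, with unit eigenvector $v$. For a unit vector $u$ put $m(t)=\mu_T\{|\la x,u\ra|>t\}$. Then $m(t)\le C(|Tu|/t)^k$ for $t>0$. If $u\in E'\oplus\R v$, then $m(t)\ge c(\sigma/t)^k$ for $\sigma\le t\le1/16$.
\end{lemma}
\begin{proof}
The number $m(t)$ is the normalized measure of $Z=\{x\in\Sn:|\la Tx,u\ra|>t|Tx|\}$. On $Z$ we have $|x_{E'}|<|Tu|/t$, which gives the upper bound.

Let $u=u'+bv$ with $u'\in E'$, so that $\la Tx,u\ra=\la x,u'\ra+b\sigma\la x,v\ra$. By reflection in $v^\perp$, we lose at most half of the measure of the sets below if we keep only the points where these two terms do not have opposite signs. If $|b|\le1/2$, such points with $|\la x,u'\ra|\ge1/4$ lie in $Z$ and have measure at least $c$. If $|b|>1/2$, take such points with $|x_{E'}|\le\sigma/(16t)$ and $|\la x,v\ra|\ge1/2$. They have measure at least $c(\sigma/t)^k$, and they lie in $Z$ because $|\la Tx,u\ra|\ge\sigma/4$ and $|Tx|\le\sigma/(8t)$.
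\end{proof}

By the \emph{eccentricity} of a solution $h$ we mean $\max_{\Sn}h/\min_{\Sn}h$.

\begin{proposition}\label{prop:dense}
Assume \textup{(a)} or \textup{(b)}. Every neighborhood of $f$ in $\mathcal D_G$ contains data with invariant solutions of arbitrarily large eccentricity.
\end{proposition}
\begin{proof}
We choose first $M>M_0$ large, then $\delta>0$ small, and last $\lambda$ small. Let $K_0$ and $T_0$ be given by Corollary \ref{cor:K0}, and put $\nu_0=\nu_{K_0}$.

\textbf{Step 1: the perturbations.} Averaging $\omega(st)$ against a smooth probability density in $s\in[1/2,1]$ produces a modulus between $\omega/2$ and $\omega$. So we may assume that $\omega$ is smooth on $(0,\infty)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\Omega$ be the smooth even function with $\Omega(0)=0$ and
$$\Omega'(t)=\omega(t)\,\chi\Big(\frac t{M\lambda}\Big)\big(1-\chi(32t)\big)\qquad(t\ge0).$$
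For $t>0$ we have $0\le\Omega'\le\omega$ and $|\Omega''(t)|\le C\omega(t)/t$. It follows that $|\Omega'(t)-\Omega'(s)|\le C\omega(t-s)$ for $0\le s<t$: use the first bound if $t\ge2s$, and otherwise the second together with the monotonicity of $\omega(t)/t$. By oddness this holds for all $s<t$. For a unit vector $u$, define on $\Sn$ the Haar average
$$\phi_u(x)=\int_G\Omega(\la\vartheta x,u\ra)\,d\vartheta.$$
It is smooth, invariant and nonnegative, and $\|\phi_u\|_{1,\omega}\le C$. For $K\in\mathcal K_G$,
\begin{equation}\label{e:layer}
\int\phi_u\,d\nu_K=\int_{M\lambda}^{1/16}\Omega'(t)\,\nu_K\{|\la x,u\ra|>t\}\,dt.
\end{equation}
Put
$$r:=\lambda^k\int_0^\infty\Omega'(t)t^{-k}dt\ge\lambda^k\int_{2M\lambda}^{1/32}\frac{\omega(t)}t\,t^{1-k}dt.$$
For fixed $M$ we have
\begin{equation}\label{e:gain}
r/\varepsilon\to\infty\qquad\text{as }\lambda\to0.
\end{equation}
For $k=1$ this is condition (a). For $k\ge2$ it follows from (b), because $\int_{2M\lambda}^{1/32}t^{1-k}dt$ tends to infinity and is at least $c_M\varepsilon/\lambda^k$.

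Let $\mathcal B$ consist of the functions $\delta\int(\phi_u-\int\phi_u\,d\nu_0)\,dm(u)$, where $m$ is a signed measure on $\Sn$ of total variation at most one. This is a convex set of smooth invariant functions, compact in $C^0$. Every $g\in\mathcal B$ satisfies $\|g\|_{1,\omega}\le C\delta$ and $\int g\,d\nu_0=0$. By the latter, $(0,z_{K_0})$ is a critical point of the convex function defining $J(K_0;f,\mathcal B)$. Thus
\begin{equation}\label{e:center}
J(K_0;f,\mathcal B)=J(K_0;f).
\end{equation}

\textbf{Step 2: a barrier.} Suppose that $T_K\in\mathcal T(\lambda,M)$ has $\lambda/M$ or $M\lambda$ as an eigenvalue. We choose $u$ and compare $a=\int\phi_u\,d\nu_K$ with $a_0=\int\phi_u\,d\nu_0$, using \eqref{e:layer}, Lemma \ref{lem:tail}, $\nu_K\approx\mu_{T_K}$ and $\nu_0\approx\mu_{T_0}$. We take $\delta$ so small that $\delta\phi_u\le1/2$ for all $u$.

If $\lambda/M$ is an eigenvalue, let $u$ be a corresponding unit eigenvector. Then $a\le CM^{-k}r$. The lower bound of Lemma \ref{lem:tail} applies to $T_0$ for every $u$, so $a_0\ge cr$. Hence $a\le a_0/2$ for large $M$, and $g=\delta(\phi_u-a_0)\in\mathcal B$ satisfies
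$$\int e^gd\nu_K\le e^{-\delta a_0}\big(1+\tfrac32\delta a\big)\le e^{-\delta a_0/4}\le e^{-c\delta r}.$$

If $M\lambda$ is an eigenvalue, with eigenvector $v$, then $\ker(T_K-\Id)\oplus\R v$ has dimension $k+1$. So it contains a unit vector $u$ orthogonal to $\ker(T_0-\Id)$. Then $a_0\le Cr$ and $a\ge cM^kr$. Hence $a_0\le a/2$ for large $M$, and $g=\delta(a_0-\phi_u)\in\mathcal B$ satisfies
$$\int e^gd\nu_K\le e^{\delta a_0}\big(1-\tfrac34\delta a\big)\le e^{-\delta a/4}\le e^{-c\delta r}.$$

This fixes $M$, independently of $\delta$ and $\lambda$. In both cases we test with $(g,z_K)$. By Corollary \ref{cor:K0}, \eqref{e:gain} and \eqref{e:center}, for small $\lambda$,
\begin{equation}\label{e:barrier}
J(K;f,\mathcal B)\le e^{-c\delta r}J(K;f)\le e^{C_M\varepsilon-c\delta r}J(K_0;f)<J(K_0;f,\mathcal B).
\end{equation}

\textbf{Step 3: a local maximum.} The set $\mathcal U=\{K\in\mathcal K_G:T_K\in\mathcal T(\lambda,M)\}$ contains $K_0$. By Lemma \ref{lem:pos}, its members with $z_K=0$ and $|K|=1$ form a compact set. So $J(\cdot\,;f,\mathcal B)$ attains its maximum over $\mathcal U$ at some $K$. By \eqref{e:barrier}, the $n-k$ small eigenvalues of $T_K$ lie in the open interval $(\lambda/M,M\lambda)$. The continuity of $T_K$ and the two facts about $\mathcal E$ show that $K$ is an interior point of $\mathcal U$. Lemma \ref{lem:EL} gives an invariant solution for the datum $fe^g$ with some $g\in\mathcal B$, and $\|fe^g-f\|_{1,\omega}\le C\delta$. By Lemma \ref{lem:pos}, its eccentricity is at least $c/(M\lambda)$.
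\end{proof}

Call a solution $h$ \emph{nondegenerate} if the linearization of $\mathcal M$ at $h$ is invertible from $C^{2,1/2}(\Sn)$ to $C^{1/2}(\Sn)$.

\begin{lemma}\label{lem:nondeg}
If $k<n$, every invariant solution is a $C^\infty$ limit of nondegenerate invariant solutions (for varying data).
\end{lemma}
\begin{proof}
The linearization is $h^{n+1}\mathcal P_h$, where $\mathcal P_h\psi=\mathcal L\psi+(n+1)\psi\det W_h/h$. This operator is symmetric, elliptic and Fredholm of index zero. It suffices to find one nondegenerate invariant $h_*$. Indeed, $s\mapsto\mathcal P_{(1-s)h+sh_*}$ is then a real-analytic Fredholm family on $[0,1]$ that is invertible at $s=1$. By the analytic Fredholm theorem it is invertible for all but finitely many $s$.

Write $x=(x',x'')\in E\oplus E^\perp$ and $l=n-k$. We take $h_*=1+tY$ on $\Sn$, where $Y$ is the invariant harmonic polynomial
$$Y=\frac{|x'|^4}{k(k+2)}-\frac{2|x'|^2|x''|^2}{kl}+\frac{|x''|^4}{l(l+2)}.$$
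The kernel $\mathcal H$ of $\mathcal P_1=\bar\Delta+2n$ consists of the functions $\psi=q_B$ with $\tr B=0$. For these, $W_\psi=2B|_{x^\perp}-\psi\,\Id$ as bilinear forms, so
$$\tr W_\psi=-(n+1)\psi,\qquad|W_\psi|^2=4|B|^2-8|Bx|^2+(n+7)\psi^2.$$
Also $\tr W_Y=-(3n+9)Y$, and $Y$ is orthogonal to polynomials of degree at most two. Let $\dot{\mathcal P}$ be the derivative of $\mathcal P_{1+tY}$ at $t=0$. By the symmetry of mixed volumes,
\begin{align*}
\int\psi\dot{\mathcal P}\psi&=\int Y\big((\tr W_\psi)^2-|W_\psi|^2\big)+(n+1)\int\psi^2(\tr W_Y-Y)\\
&=-2(n+2)(n+4)\int Y\psi^2.
\end{align*}

This form is nondegenerate on $\mathcal H$. To see it, split $\mathcal H$ under $\mathbf O(k)\times\mathbf O(l)$ into the traceless forms in $x'$, those in $x''$, the mixed forms, and the line through $|x'|^2-\frac kn|x|^2$. The nonzero summands are irreducible and pairwise inequivalent, so it suffices to test one element of each. Since $Y$ is harmonic, $\int Y\psi^2$ is a positive multiple of $\psi(\partial)^2Y$, where $\psi$ is viewed as a homogeneous polynomial. For $x_1x_2$, $x_{n-1}x_n$, $x_1x_n$ and $|x'|^2-\frac kn|x|^2$, in the respective summands, this number is $8/(k(k+2))$, $8/(l(l+2))$, $-8/(kl)$ and $8$.

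Suppose that $\mathcal P_{1+tY}\psi_t=0$ and $\|\psi_t\|_2=1$ for a sequence of nonzero $t\to0$. By elliptic estimates a subsequence converges to a nonzero $\psi\in\mathcal H$. For all $\varphi\in\mathcal H$ we get $0=t^{-1}\int\psi_t\mathcal P_{1+tY}\varphi\to\int\psi\dot{\mathcal P}\varphi$, a contradiction. So $h_*$ is nondegenerate for small $t\ne0$.
\end{proof}

\begin{proof}[Proof of the existence assertions of Theorem \ref{thm:main}]
In case (c) we have $\mathcal B_R=\{0\}$, and Lemma \ref{lem:max} with $T=\Id$ gives the solution $h\circ U^{-1}$.

Assume (a) or (b), and let $\mathcal V\subset\mathcal D_G$ be open and nonempty. By Proposition \ref{prop:dense} and Lemma \ref{lem:nondeg}, there is a nondegenerate invariant $h_1$ with $\mathcal M(h_1)\in\mathcal V$. By the inverse function theorem, every datum in a smaller nonempty open set $\mathcal V_1$ has a solution near $h_1$, with eccentricity within a factor of two of that of $h_1$. This solution is invariant by local uniqueness and smooth by Schauder theory. Repeat the argument in $\mathcal V_1$, choosing $h_2$ with more than four times the eccentricity of $h_1$, and so on. After $\ell$ steps we have a nonempty open subset of $\mathcal V$ whose members have $\ell$ distinct invariant solutions.
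\end{proof}

\section{Necessity of the conditions}
No symmetry is assumed in the next theorem.

\begin{theorem}\label{thm:non}
Let $A$ be a symmetric matrix that is not a multiple of $\Id$. Suppose either that $\omega(t)=t$, or that $A$ has simple eigenvalues and $\int_0^1\omega(t)\,dt/t<\infty$. If $g$ is smooth and $\|g\|_{1,\omega}$ is small enough, then \eqref{e:main} has no solution for $f=e^{q_A+g}$.
\end{theorem}
\begin{proof}
Suppose that there is a sequence of solutions $h$ with $\delta:=\|g\|_{1,\omega}\to0$. We omit the index and pass to subsequences freely. By Lemma \ref{lem:C0}, there is a positive definite $T$ with eigenvalues $1=\sigma_1\ge\dots\ge\sigma_n$ such that a multiple $\tilde h$ of $h\circ T$ satisfies $\tilde h\approx1$ and $\mathcal M(\tilde h)=\tilde f:=f\circ T$. We may assume that $Te_i=\sigma_ie_i$ in a fixed orthonormal basis, since this is achieved by rotations tending to the identity, which can be absorbed into $g$.

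Put $\lambda=\sigma_2$, and assume that all $\sigma_i$, and all $\sigma_i/\lambda$ with $i\ge2$, converge. Let $m\ge2$ be the largest index with $\lim\sigma_m/\lambda>0$, and put $V=\operatorname{span}(e_1,\dots,e_m)$. Extend $\Theta_A$ and $\Xi:=f\la Dg,Ax\ra$ as $0$-homogeneous functions. By \eqref{e:KW} with $B=A$ and \eqref{e:hom},
\begin{equation}\label{e:balance}
\int\tilde f\,\Theta_A(Tx)\,\tilde h^{-n}=-\int\Xi(Tx)\,\tilde h^{-n}.
\end{equation}
Since $|\Xi|\le C\delta$, in the limit $\Theta_A$ vanishes on the range of $\lim T$. This range therefore lies in one eigenspace of $A$. Subtracting a multiple of $\Id$ from $A$ and rescaling the solutions, we may assume that this eigenspace is $\ker A$. In particular $Ae_1=0$.

\textbf{Step 1: $V\subset\ker A$.} If $\lim\lambda>0$, then $V$ is the range of $\lim T$. So let $\lambda\to0$, and suppose that $Ae_i\ne0$ for some $2\le i\le m$. Put $s=\lim\sigma_i/\lambda$. The segment $\{te_1+se_i:1\le t\le2\}$ contains no eigenvector of $A$, because $Ae_i\perp e_1$. If $x\in\Sn$ lies in a small fixed neighborhood of $e_i$ and $\lambda\le x_1\le2\lambda$, then $Tx/\lambda$ is close to this segment. Hence the left-hand side of \eqref{e:balance} is at least $c\lambda$.

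We show that the right-hand side is $O(\delta\lambda)$, which is a contradiction. The strip $\{|x_1|\le\lambda\tilde h\}$ contributes $O(\delta\lambda)$. On $Z_\pm=\{\pm x_1>\lambda\tilde h\}$ write $Tx=|x_1|(\pm e_1+y)$, where $y\perp e_1$ and $|y|\le\lambda/|x_1|\le C$. Then
$$\Xi(Tx)=\la b_\pm,y\ra+O\big(\delta|y|\,\omega(|y|)\big),\qquad b_\pm=f(\pm e_1)\,A\,Dg(\pm e_1).$$
By the Dini condition, which $\omega(t)=t$ also satisfies, the error term contributes at most
$$C\delta\int_{\{|x_1|>c\lambda\}}\frac\lambda{|x_1|}\,\omega\Big(\frac\lambda{|x_1|}\Big)dx\le C\delta\lambda\Big(1+\int_0^{1/c}\frac{\omega(t)}t\,dt\Big)\le C\delta\lambda.$$
As $b_\pm\perp e_1$, we have $|Tb_\pm|\le C\delta\lambda$, and the linear term contributes $\la Tb_\pm,\xi_\pm\ra$, where
$$\xi_\pm=\int_{Z_\pm}\frac x{|x_1|}\,\tilde h^{-n}.$$
It remains to bound $\xi_\pm$. For a unit vector $v\perp e_1$ we have $|\partial_v\tilde f|\le C\lambda/|Tx|$. Since $1<p<2$, polar coordinates in the $(x_1,x_2)$-plane give
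$$\|\partial_v\tilde f\|_p^p\le C\lambda^p\int(x_1^2+\lambda^2x_2^2)^{-\frac p2}\le C\lambda^p\int_0^{2\pi}(\cos^2\theta+\lambda^2\sin^2\theta)^{-\frac p2}d\theta\le C\lambda.$$
Apply Corollary \ref{cor:cancel} to $\tilde h$, with $E=\R e_1$ and $\psi=|x_1|^{-1}\mathbf 1_{Z_\pm}$. As $\|\psi\|_p\le C\lambda^{1/p-1}$, we get $|\la Qv,\xi_\pm\ra|\le C\lambda^{2/p-1}\le C$. Also $|\la e_1,\xi_\pm\ra|\le C$. Since $Q$ is positive definite with eigenvalues $\approx1$, these bounds imply $|\xi_\pm|\le C$. This completes Step 1.

In particular $2\le m\le\dim\ker A<n$. This is impossible if the eigenvalues of $A$ are simple. So from now on $\omega(t)=t$ and $n\ge3$, and $f\to e^{q_A}$ in $C^2$.

\textbf{Step 2: concentration.} Let $\pi$ be the probability measure proportional to $h^{2-n}dx$. We claim that its weak limits are supported in $V$. Up to a constant factor, $h\approx\rho:=\lambda|T^{-1}x|$. Write $x=\sqrt{1-s^2}\,\zeta+s\theta$ with $s\in[0,1]$ and unit vectors $\zeta\in V$, $\theta\in V^\perp$. Then $\rho(\zeta)\le C$ and $\rho(\theta)\ge1/\tau$, where $\tau=\sigma_{m+1}/\lambda\to0$. Hence $\rho(x)\approx s\rho(\theta)$ for $s\ge\tau$. The volume element is $s^{n-m-1}(1-s^2)^{(m-2)/2}ds\,d\zeta\,d\theta$. So on $[\tau,1]$ the distribution of $s$ under $\pi$ is comparable to a multiple of $s^{1-m}(1-s^2)^{(m-2)/2}ds$. As $m\ge2$, this density is integrable at $1$ but not at $0$, and the claim follows.

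\textbf{Step 3: a second order inequality.} By \eqref{e:KW}, $\int\la Qw,x\ra\,\partial_w\tilde f\,\tilde h^{-n}=0$ for every $w$. Thus Proposition \ref{prop:stab} gives
$$\Big|\int\tilde h^{1-n}\partial_w\tilde h\,\partial_w\tilde f\Big|\le C\|\partial_w\tilde f\|_p^2\le C\int\tilde h^{2-n}(\partial_w\tilde f)^2.$$
Both integrands are $(-n)$-homogeneous, so by \eqref{e:hom} the same inequality holds for $h$, $f$ and $v=Tw$. Using $\int\partial_v(h^{2-n}\partial_vf)=0$, we obtain
$$\Big|\int\partial_v^2f\,d\pi\Big|\le C\int(\partial_vf)^2d\pi\qquad\text{for all }v.$$
Let $v$ be a unit eigenvector of $A$ with eigenvalue $a\ne0$. For $x\in\ker A\cap\Sn$ we have $q_A(x+tv)=at^2/(1+t^2)$, so $\partial_ve^{q_A}=0$ and $\partial_v^2e^{q_A}=2a$ at $x$. By Steps 1 and 2, the inequality becomes $2|a|\le0$ in the limit, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
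Suppose that none of (a), (b), (c) holds. If $k=1$, then $\omega$ satisfies the Dini condition and $\R^n$ is an orthogonal sum of invariant lines. Let $A$ act on these lines by distinct scalars. If $1<k<n$, then the monotone function $\omega(t)/t$ is bounded, so we may take $\omega(t)=t$. Let $A$ be the projection onto a nonzero proper invariant subspace. In both cases $e^{q_A}\in\mathcal D_G$, and by Theorem \ref{thm:non} no datum in a neighborhood of it admits a solution.
\end{proof}

\section{Conclusions}
For $n=2$, the two parts of Ivaki's theorem correspond to $G=\{\pm\Id\}$, where $k=1$, and to the rotation groups of order $2m\ge4$, where $k=n$. Case (b) occurs only for $n\ge3$. For example, among rotationally symmetric data the solvable ones are then dense in $C^{1,\alpha}$ for all $\alpha<1$, but not in $C^2$. These thresholds are consistent with the sufficient conditions of \cite{ACW,JWW}, which involve a singular integral of $f$ of order one, and with those of \cite{LW}, which also involve a second derivative of $f$ at the equator.

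Proposition \ref{prop:flat} also gives a rate for the uniform approximation. For $k<n$, $f\in\mathcal D_G$ and small $\lambda$, undoing the normalization in \eqref{e:norm} with $T=T_\lambda$ yields an invariant $h$ of eccentricity $\approx1/\lambda$ with $\|\mathcal M(h)-f\|_\infty\le C\varepsilon(\lambda)$.

Finally, our multiplicity result shows that uniqueness up to $\mathbf{SL}(2)$, asserted in \cite[Section 6]{Iv}, does not hold for all even data. If $h$ and $h\circ T$ solve the same equation and $T\in\mathbf{SL}(2)$, then $f\circ T=f$. For even $f$ uniformly close to a fixed nonconstant function, such $T$ form a bounded set, because a matrix of large norm maps the projective line, apart from a short arc, into a short arc. On the other hand, Section 5 produces data in every such neighborhood with two solutions whose eccentricities have an arbitrarily large ratio.

Theorem \ref{thm:main} describes the size of the solvable set. It does not give a necessary and sufficient condition for an individual datum to be solvable.

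\end{document}
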